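# A short proof of the Hutchinson–Tao theorem on the third homology of $SL_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an infinite field $F$, Hutchinson and Tao proved that $H_3(SL_nF)$ is stable from $n=3$ on, and that $H_3(SL_2F)\to H_3(SL_3F)$ has cokernel $2K_3^M(F)$. We give a short proof. Stability follows from Suslin's theorem for $GL_n$ by Nakayama's lemma, in all degrees at once. The cokernel is read off from one cross product and one lemma on the Witt ring.

## 1. Introduction

Let $F$ be an infinite field. Write $G_n=GL_n(F)$, $S_n=SL_n(F)$ and $K_n^M=K_n^M(F)$. Homology is integral unless coefficients are shown. Let $\epsilon\colon H_n(G_n)\to K_n^M$ be Suslin's homomorphism. We use the same letter for the maps it induces.

**Main Theorem** (Hutchinson–Tao [HT09, Theorem 4.7, Lemma 5.1]).

(a) *The map $H_3(S_n)\to H_3(S_{n+1})$ is an isomorphism for all $n\ge3$.*

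(b) *There is a natural exact sequence $H_3(S_2)\to H_3(S_3)\xrightarrow{\ \epsilon\ }2K_3^M\to0$.*

(c) *The natural map $H_3(S_2)\to K_3^{\mathrm{ind}}(F)$ is surjective.*

### Previous proofs

I know of two independent proofs.

The original proof [HT09] analyses the differentials and filtrations of the Hochschild–Serre spectral sequences of $\det\colon G_n\to F^\times$. It computes $H_1(F^\times;H_2(S_2))$ using Milnor's conjecture, Morel's structure theorem for Milnor–Witt $K$-theory and a presentation of the powers of the fundamental ideal. It also calculates with the homology of tori and with the orbits of four and five points in $\mathbb P^2$. Stability at $n=3$ is deduced from the cokernel computation, so it too depends on Milnor's conjecture. The sequel [HT10] uses this theorem to treat all degrees in characteristic zero.

Schlichting [Sc] treats all degrees over local rings with infinite residue field. He reworks the Nesterenko–Suslin argument over a localized group ring, finds a new presentation of Milnor–Witt $K$-theory, and proves $H_n(S_n,S_{n-1})\cong K_n^{MW}$. He needs Milnor's conjecture for the cokernel, but not for stability.

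### What is new

The statements are known. The contribution is a proof that differs from these in two ways.

1. **Stability is deduced from the case of $GL_n$.** The relative groups $H_k(S_n,S_{n-1})$, $k<n$, are nilpotent $F^\times$-modules. Suslin's theorem kills their coinvariants, so they vanish. This gives (a) without quadratic forms or any presentation. At no extra cost, it gives the stability range of [HT10, Sc] over every infinite field (Theorem 3).

2. **The cokernel is found without presenting any group.** We show that the boundary sequence of $H_3(S_3,S_2)$ stays exact on taking coinvariants. It then becomes $0\to\operatorname{coker}\to K_3^M\to I^3/I^4\to0$.

We do not use Morel's theorem, presentations of $I^n$ or $K_n^{MW}$, the homology of tori, any computation of Hochschild–Serre differentials, or any classification of orbits of configurations. Milnor's conjecture is used for (b), which in turn implies its degree three case (Remark 5).

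Several ideas are borrowed. For $n=3$, the complex in Proposition 2, the vanishing of its term $E^2_{0,3}$ and a nilpotence argument occur in [HT09, §4], where that argument takes the cokernel computation as input. Lemma 1 is a standard "centre kills" argument, after [NS] and [Sc, §2]. The group ring coefficients are as in [Sc]. In Lemma 4, the symmetry is adapted from [HT09, §3], and the passage to finitely generated fields follows [AE].

## 2. Notation and quoted results

Let $\Lambda=\mathbb Z[F^\times]$, with basis elements $\langle a\rangle$. Its augmentation ideal $J$ is spanned by the elements $[a]=1-\langle a\rangle$. Call a $\Lambda$-module *nilpotent* if a power of $J$ kills it. Nilpotent modules are closed under subquotients and extensions. Nakayama's lemma holds trivially for them: if $N$ is nilpotent and $N=JN$, then $N=0$.

Let $g\in G_n$ act on $\Lambda$ by multiplication by $\langle\det g\rangle$. By Shapiro's lemma,
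$$H_*(S_n)=H_*(G_n;\Lambda)\qquad(n\ge1),$$
and likewise for the pairs $(S_n,S_{n-1})$, $n\ge 2$. This gives the usual $\Lambda$-module structure on these groups. The augmentation $\Lambda\to\mathbb Z$ induces the natural map $H_*(S_n)\to H_*(G_n)$.

Let $W$ be the Witt ring of symmetric bilinear forms over $F$, and $I$ its fundamental ideal. The ring map $\Lambda\to W$ sends $J$ onto $I$, and sends $[a_1]\cdots[a_n]$ to the Pfister form $\langle\!\langle a_1,\dots,a_n\rangle\!\rangle$. In $W$ we have $\langle\!\langle a,1-a\rangle\!\rangle=0$ and $\langle\!\langle-1\rangle\!\rangle=2$. Put
$$M=K_2^M\times_{I^2/I^3}I^2 .$$
This is a $\Lambda$-module, with $F^\times$ acting trivially on $K_2^M$. The submodule $JM$ and the kernel of $M\to K_2^M$ both equal $0\times I^3$, which we identify with $I^3$.

We quote three results, all older than [HT09]. Part (a) uses only the first.

**(A) Suslin's theorem for $GL_n$** [Su84, Theorem 3.4]. The map $H_k(G_{n-1})\to H_k(G_n)$ is bijective for $k<n$, and for $k=n$ the map $\epsilon$ identifies its cokernel with $K_n^M$. Hence
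$$H_k(G_n,G_{n-1})=0\quad(k<n),\qquad \epsilon\colon H_n(G_n,G_{n-1})\xrightarrow{\ \cong\ }K_n^M .$$
The maps $\epsilon$ take block sum products to products, and $\epsilon(a)=\{a\}$ for $a\in H_1(G_1)=F^\times$.

**(B) The second homology of $SL_2$** ([Su87, Theorem 6.5], [Ma, Theorem 10]). There is an isomorphism of $\Lambda$-modules $H_2(S_2)\cong M$ under which $\epsilon$ is the first projection.

**(C) Milnor's conjecture** ([OVV]; [Ka] in characteristic 2). For every field, $\{a_1,\dots,a_n\}\mapsto\langle\!\langle a_1,\dots,a_n\rangle\!\rangle$ induces an isomorphism $K_n^M/2\cong I^n/I^{n+1}$.

We also use a standard consequence of the Milnor conjectures.

**(C′)** Over a finitely generated field, $I^n$ is torsion-free and $I^{n+1}=2I^n$ for all large $n$.

Indeed, in characteristic $2$, anisotropic forms have dimension at most $[F:F^2]<\infty$, so $I^n=0$ for large $n$. Otherwise $F(\sqrt{-1})$ has finite cohomological $2$-dimension. Then $I^n(F(\sqrt{-1}))=0$ for large $n$, by [Vo], (C) and the Arason–Pfister theorem, and [EKM, Corollary 35.27] applies.

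## 3. Stability

**Lemma 1.** *Let $P\subset G_n$ be the stabilizer of the tuple of lines $(Fe_1,\dots,Fe_r)$, where $1\le r\le n$. Then $J\cdot H_*(P;\Lambda)=0$.*

*Proof.* We have $P=V\rtimes L$, where $L=(F^\times)^r\times G_{n-r}$ and $V$ is the additive group of $r\times(n-r)$ matrices. A central element of $L$, acting on the coefficients, induces the identity on $H_*(L;-)$. Taking $\operatorname{diag}(a,1,\dots,1)$ shows that $J$ kills $H_*(L;\Lambda)$. By Hochschild–Serre, it remains to show that $N=H_*(L;H_j(V)\otimes\Lambda)$ vanishes for $j\ge1$.

For $t\in F$, let $\phi(t)$ be the endomorphism of $H_j(V)$ induced by multiplication by $t^n$ on $V$. Then $\phi(0)=0$. For $t\ne0$, the map $\phi(t)\otimes 1$ is the action of the central element $\operatorname{diag}(t^{n-r}1_r,\,t^{-r}1_{n-r})$, which has determinant $1$. So it induces the identity on $N$.

Fix $m>nj$. As $F$ is infinite, there are $t_1,\dots,t_m\in F$ such that $t_A=\sum_{i\in A}t_i$ is nonzero for every nonempty $A\subset\{1,\dots,m\}$. We claim that
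$$\sum_A(-1)^{|A|}\phi(t_A)=0 .$$
On $N$ this reads $-\mathrm{id}=0$, so the claim proves the lemma.

Let $\Omega=\{1,\dots,m\}^n$. Multiplication by $t_A^n$ factors as
$$V\longrightarrow V^\Omega\xrightarrow{\ p_A\ }V^\Omega\xrightarrow{\ \mathrm{sum}\ }V .$$
Here the first map is $v\mapsto(t_{\omega_1}\cdots t_{\omega_n}v)_{\omega\in\Omega}$, and $p_A$ sets the coordinates outside $A^n$ to zero.

By Künneth, $H_j(V^\Omega)$ is the direct sum of the groups $H_j\big(\bigwedge_{\omega\in B}K(V,1)\big)$, over the subsets $B\subset\Omega$ with $1\le|B|\le j$. On the summand indexed by $B$, the map $p_A$ is the identity if $B\subset A^n$ and zero otherwise. Since $nj<m$, some index $i$ occurs in no element of $B$. On this summand the terms for $A\not\ni i$ and $A\cup\{i\}$ cancel, which proves the claim. ∎

**Proposition 2.** *The module $H_k(S_n)$ is nilpotent if $k<n$, and also if $k=n$ is odd.*

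*Proof.* The case $n=1$ is trivial, so let $n\ge2$. Let $X_q$ be the set of $(q+1)$-tuples of lines in $F^n$ in general position, meaning that any $n$ or fewer of them are independent. With the simplicial boundary, $\mathbb Z[X_\bullet]$ is a resolution of $\mathbb Z$, because any cycle can be coned off by a sufficiently general line. So there is a spectral sequence of $\Lambda$-modules
$$E^1_{p,q}=H_p(G_n;\mathbb Z[X_q]\otimes\Lambda)\ \Longrightarrow\ H_{p+q}(S_n).$$
For $q<n$ the group $G_n$ is transitive on $X_q$, so $JE^1_{p,q}=0$ by Shapiro's lemma and Lemma 1. This settles the case $k<n$.

For $k=n$ odd, it suffices to show that $E^2_{0,n}=0$. The group $E^1_{0,q}$ is free abelian on the $S_n$-orbits in $X_q$. We show that the orbit of any $(x_1,\dots,x_{n+1})\in X_n$ is a boundary.

Choose generators $v_i$ of the lines $x_i$ with $\sum v_i=0$. Every permutation of the $v_i$ extends to a linear map of determinant $\pm1$. Since $n$ is odd, this map or its negative lies in $S_n$. Thus *the orbit of an element of $X_n$ does not depend on its ordering*.

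Let $\sigma$ be the linear map exchanging $v_{2i-1}$ and $v_{2i}$ for every $i$. Choose distinct $c_1,\dots,c_{n+1}\in F$ with $c_{2i-1}+c_{2i}=1$ for every $i$. Put $v_0=\sum c_iv_i$ and $x_0=Fv_0$. Modulo the $v_l$ with $l\notin\{0,i,j\}$, we have $v_0\equiv(c_i-c_j)v_i\not\equiv0$. Hence $(x_0,\dots,x_{n+1})\in X_{n+1}$.

Moreover $v_0+\sigma v_0=\sum_{i\ge1} v_i=0$, so $\sigma$ fixes $x_0$. The faces omitting $x_{2i-1}$ and $x_{2i}$ therefore lie in the same $S_n$-orbit, and they occur in the boundary with opposite signs. Only the face $(x_1,\dots,x_{n+1})$ remains. ∎

For $n\ge2$, put $R_n=H_n(S_n,S_{n-1})$.

**Theorem 3.**

(i) *For $n\ge2$ we have $H_k(S_n,S_{n-1})=0$ for $k<n$, and $\epsilon$ induces an isomorphism $R_n/JR_n\cong K_n^M$.*

(ii) *The map $H_k(S_n)\to H_k(S_{n+1})$ is surjective for $k\le n$. It is bijective if $k<n$, and also if $k=n$ is odd.*

*Proof.* (i) The relative bar complex $Q=C_*(G_n,G_{n-1};\Lambda)$ consists of free $\Lambda$-modules. It computes $H_*(S_n,S_{n-1})$, while $Q/JQ$ computes $H_*(G_n,G_{n-1})$.

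Suppose that $H_i(Q)=0$ for all $i<k$. Then $Q$ is the direct sum of a contractible complex and a complex starting in degree $k$. Right exactness of $-\otimes_\Lambda\mathbb Z$ gives
$$H_k(Q)/JH_k(Q)\cong H_k(G_n,G_{n-1}).\tag{1}$$
If $k<n$, the right side vanishes by (A). Also $H_k(Q)$ is nilpotent, by Proposition 2 and the exact sequence $H_k(S_n)\to H_k(Q)\to H_{k-1}(S_{n-1})$. So $H_k(Q)=0$. By induction this holds for all $k<n$. Now (1) for $k=n$, together with (A), gives the second assertion.

(ii) By (i), only injectivity for odd $k=n$ remains. The kernel in question is
$$N\cong\operatorname{coker}\big(H_{n+1}(S_{n+1})\to R_{n+1}\big).$$
It is a submodule of $H_n(S_n)$, so it is nilpotent. By (i), $N/JN$ is the cokernel of $\epsilon\colon H_{n+1}(S_{n+1})\to K_{n+1}^M$.

Again by (i), $H_2(S_2)=R_2$ maps onto $K_2^M$. Since $n+1$ is even, the images of block sum products of classes in $H_2(S_2)$ generate $K_{n+1}^M$. Hence $N=JN$, and $N=0$. ∎

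Taking $k=3$ in (ii) proves **part (a)**.

The injection $H_3(G_3;\Lambda)\to H_3(G_4;\Lambda)$ factors through $H_3(G_3\times G_1;\Lambda)$. This group is killed by $J$, because $G_1$ is central in $G_3\times G_1$. Therefore
$$J\cdot H_3(S_3)=0.\tag{2}$$

## 4. A lemma on the Witt ring

In this section $F$ may be any field. Put $T=M\otimes_\Lambda J$, and let $\mu\colon T\to JM=I^3$ be the surjection $m\otimes j\mapsto jm$.

**Lemma 4.** *The map $\mu$ restricts to an isomorphism $JT\to I^4$.*

*Proof.* For $n\ge4$ put $T_n=J^{n-3}T$. This is the image of $I^{n-1}\otimes J$ in $T$, and $\mu(T_n)=I^n$. We must show that $D=T_4\cap\ker\mu$ is zero.

*Step 1: $2D=0$.* For $x\in T$ and $j\in J$ we have $jx=\mu(x)\otimes j$, as one sees on pure tensors. So $JD=0$. But $[-1]\in J$ acts as $2$ on $I^3$, and hence on $T_4$.

*Step 2: $D\subset T_n$ for all $n\ge4$.* The group $T_n$ is generated by the elements
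$$f(a_1,\dots,a_n)=\langle\!\langle a_1,\dots,a_{n-1}\rangle\!\rangle\otimes[a_n].$$
The function $f$ is symmetric in its first $n-1$ arguments. It is also symmetric in the last two, because it equals $m\otimes[a_{n-1}][a_n]$ for any $m\in M$ lifting $\langle\!\langle a_1,\dots,a_{n-2}\rangle\!\rangle\in I^2$. So $f$ is symmetric in all arguments, and therefore vanishes whenever two of them sum to $1$.

Modulo $T_{n+1}$, the function $f$ is a homomorphism in each argument, since $[ab]=[a]+[b]-[a][b]$. Also $2T_n=[-1]T_n\subset T_{n+1}$. Thus $f$ defines a surjection, the first map in
$$K_n^M/2\longrightarrow T_n/T_{n+1}\xrightarrow{\ \mu\ }I^n/I^{n+1}.$$
The composite is bijective by (C), so the second map is injective. Step 2 follows by induction on $n$.

*Step 3: $D=0$.* The formation of $D$ commutes with directed unions of fields, so we may assume that $F$ is finitely generated. By (C′), there is $n\ge4$ such that $I^n$ is torsion-free and $I^n=2I^{n-1}$. Then $T_{n+1}=2T_n$.

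By Step 2, any $x\in D$ has the form $2y$ with $y\in T_n$. Since $2\mu(y)=0$ in $I^n$, we have $\mu(y)=0$. So $y\in D$, and $x=2y=0$ by Step 1. ∎

## 5. The cokernel

*Proof of (b).* Write $R=R_3$, and let $\partial\colon R\to H_2(S_2)=M$ be the boundary map, using (B). Then
$$C:=\operatorname{coker}\big(H_3(S_2)\to H_3(S_3)\big)=\ker\partial ,$$
and $JC=0$ by (2). The map $H_2(G_2)\to H_2(G_3)$ is injective by (A), so $\partial R$ maps to zero in $H_2(G_2)$. Hence $\partial R\subset\ker(\epsilon\colon M\to K_2^M)=I^3$.

Since $H_1(G_1;\Lambda)=0$ and $H_0(G_1;\Lambda)=\mathbb Z$, the boundary map identifies $H_1(G_1,1;\Lambda)$ with $J\subset\Lambda=H_0(1;\Lambda)$. The bar $1$-chain given by $a\in G_1$ corresponds to $[a]$. The cross product, followed by block sum, is a $\Lambda$-linear map
$$\pi\colon T=H_2(G_2;\Lambda)\otimes_\Lambda H_1(G_1,1;\Lambda)\longrightarrow H_3(G_2\times G_1,G_2;\Lambda)\longrightarrow H_3(G_3,G_2;\Lambda)=R .$$
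The Leibniz rule and the multiplicativity in (A) give
$$\partial\pi=\mu,\qquad \epsilon\pi(m\otimes[c])=\epsilon(m)\{c\}.\tag{3}$$

As $\mu(T)=I^3$, it follows that $\partial R=I^3$ and $R=C+\pi(T)$. Multiplying by $J$ gives $JR=\pi(JT)$. By Lemma 4 and (3), $\partial$ maps $JR$ isomorphically onto $I^4$. We may therefore divide the exact sequence $0\to C\to R\to I^3\to0$ by $JR\cong I^4$. By Theorem 3(i), the result is an exact sequence
$$0\longrightarrow C\xrightarrow{\ \epsilon\ }K_3^M\longrightarrow I^3/I^4\longrightarrow0 .$$
Applying (3) to $m=(\{a,b\},\langle\!\langle a,b\rangle\!\rangle)$ shows that the map to $I^3/I^4$ sends $\{a,b,c\}$ to $\langle\!\langle a,b,c\rangle\!\rangle$. Its kernel is $2K_3^M$ by (C). ∎

*Proof of (c).* This deduction is the one in [HT09]. The map in (c) is defined by Suslin's isomorphism $K_3(F)/\{-1\}K_2(F)\cong H_3(SL(F))$ [Su90, Corollary 5.2]. By (a), this identifies $K_3^{\mathrm{ind}}(F)$ with the cokernel of
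$$h\colon K_3^M\to K_3(F)\to H_3(SL(F))=H_3(S_3).$$
The composite $\epsilon h$ is multiplication by $2$ [Su84, Corollary 4.4]. By (b), the images of $h$ and of $H_3(S_2)$ therefore generate $H_3(S_3)$. ∎

**Remark 5.** Milnor's conjecture cannot be avoided in degree three. Even without (C) or Lemma 4, the argument above gives $\partial(JR)=I^4$, and hence $\epsilon(C)=\ker(K_3^M\to I^3/I^4)$. So (b) implies $K_3^M/2\cong I^3/I^4$. This connection goes back to Suslin [Su84].

**Remark 6.** The key intermediate theorem of Hutchinson and Tao [HT09, Theorem 3.2] also follows at once. We have $\ker\mu=\operatorname{Tor}_1^\Lambda(M,\mathbb Z)=H_1(F^\times;H_2(S_2))$. Since $H_2(S_3)=M/\partial R=K_2^M$, we also have $T/JT=K_2^M\otimes F^\times=H_1(F^\times;H_2(S_3))$. Dividing $0\to\ker\mu\to T\to I^3\to0$ by $JT\cong I^4$ gives their exact sequence
$$0\to H_1(F^\times;H_2(S_2))\to H_1(F^\times;H_2(S_3))\to K_3^M/2\to0 .$$
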